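# A short proof of the Tao–Wan theorem on central extensions and products of hyperbolic spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tao and Wan proved that a central extension $1\to Z\to E\to G\to 1$ has property QT (respectively PH) if and only if $Z$ is finitely generated, $G$ has the same property, and the Euler class is bounded. We give a short, self-contained proof that treats both properties at once. Two uses of the four-point inequality reduce the forward implication to a linear projection in $\mathbb R^m$. The proof also shows that the least number of factors needed, up to finite index, increases by exactly the rank of $Z$.

## 1. Introduction

Hyperbolic spaces and quasi-trees are geodesic, but need not be proper. Products carry the $\ell^1$-metric. Actions are isometric and are not assumed to preserve the factors.

A finitely generated group has **property QT** [BBF] if it acts on a finite product of quasi-trees so that an orbit map is a quasi-isometric embedding. An arbitrary group has **property PH** [TW] if it acts metrically properly on a finite product of hyperbolic spaces so that the stabilizer of each factor acts coboundedly on that factor.

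Let
$$1\to Z\to E\xrightarrow{\ \pi\ }G\to 1$$
be a central extension. The representatives of its Euler class are exactly the cocycles $\omega_s(x,y)=s(x)s(y)s(xy)^{-1}$, where $s\colon G\to E$ is a set-theoretic section. The class is *bounded* if some $\omega_s$ takes finitely many values.

**Theorem** (Tao–Wan [TW, Theorem 1.1]). *Let P be PH or QT. Then $E$ has P if and only if $Z$ is finitely generated, $G$ has P, and the Euler class is bounded.*

### Previous work

The only earlier proof I know is that of [TW]. Fournier-Facio, Mangioni and Sisto [FMS] proved parallel results for hierarchically hyperbolic groups. Azuelos and Hagen [AH] extended the boundedness result of [FMS] to hierarchically semisimple actions. Hadžiosmanović and Mangioni [HM] independently obtained one of the applications in [TW], to outer automorphism groups of hyperbolic groups.

### What is new

The contribution is the proof, which shortens each stage of the forward implication.

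| Stage | In [TW] | Here |
|---|---|---|
| Factors on which the centre is unbounded | Gromov boundary, classification of isometries and actions, Busemann quasimorphisms | Two uses of the four-point inequality |
| $Z$ is finitely generated | A structure theorem for groups acting properly on products of quasi-lines, using a matrix-rank argument, commutator bounds and Neumann's theorem on FC groups | Discrete subgroups of $\mathbb R^m$ are finitely generated |
| $G$ has P | Quotient spaces, auxiliary quasi-lines built from a quasi-splitting, and a three-case distance estimate | One linear projection, with no use of the Euler class |
| The Euler class is bounded | A five-way equivalence involving quasi-splittings, quasi-retractions and virtual quasi-splittings | One average and one choice of section |

The proof also gives a formula that is not in [TW]. For a group $\Gamma$ with P, let $\nu(\Gamma)\ge 0$ be the least number of factors in an action exhibiting P for some finite-index subgroup of $\Gamma$.

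**Addendum.** *If $E$ has P, then $\nu(E)=\nu(G)+\operatorname{rank}Z$.*

Several ideas are borrowed, though all are proved below. Encoding cobounded actions by word lengths follows Abbott–Balasubramanya–Osin [ABO]. The quasimorphism in Lemma 4 is the Busemann quasimorphism (see [M2]), and the statement of that lemma follows from the standard theory; the point is its direct proof. Taking linear combinations of Busemann quasimorphisms to remove the centre appears in [FMS], in the hierarchical setting. The average is the classical transfer, also used in [TW]. The converse implication is essentially Gersten's argument [G].

### Notation and background

For nonnegative functions, $f\preceq g$ means $f\le Cg+C$ for some constant $C$, and $f\asymp g$ means $f\preceq g\preceq f$. A function is *proper* if its sublevel sets are finite. We write $|\cdot|_S$ for word length in a possibly infinite generating set $S$, and $|\cdot|_\Gamma$ for word length in some finite generating set of $\Gamma$. The norm on $\mathbb R^m$ is the $\ell^1$-norm. A *quasimorphism* is a map $\phi\colon H\to\mathbb R^m$ with $\phi(gh)-\phi(g)-\phi(h)$ bounded.

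We use three textbook facts.

* **(F1)** A hyperbolic space has a constant $\delta$ such that, for any four points, the two largest of
$$d(w,x)+d(y,z),\qquad d(w,y)+d(x,z),\qquad d(w,z)+d(x,y)$$
differ by at most $\delta$. Hyperbolicity is a quasi-isometry invariant of geodesic spaces [BH, III.H.1].
* **(F2)** Every quasimorphism is at bounded distance from a *homogeneous* one, meaning that $\phi(g^n)=n\phi(g)$ for all $n\in\mathbb Z$ [C, Lemma 2.21]. A homogeneous quasimorphism is additive on commuting pairs: apply it to $(gh)^n=g^nh^n$, divide by $n$, and let $n\to\infty$.
* **(F3)** A discrete subgroup of $\mathbb R^m$ is generated by a basis of its linear span. In particular, it is coarsely dense in that span.

## 2. Lengths

Fix P. Call $\ell\colon H\to[0,\infty)$ a **length** on the group $H$ if $\ell\asymp|\cdot|_S$ for a generating set $S$ whose Cayley graph is hyperbolic (case PH) or a quasi-tree (case QT).

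**Lemma 1** (Švarc–Milnor). *Let $X$ be geodesic and let $f\colon H\to X$ have coarsely dense image. Suppose that $\ell\colon H\to[0,\infty)$ satisfies $\ell(g^{-1}h)\asymp d(f(g),f(h))$ on $H\times H$. Then $\ell\asymp|\cdot|_S$ for a generating set $S$ whose Cayley graph is quasi-isometric to $X$.*

*Proof.* Let $f(H)$ be $R$-dense. Choose $K$ so that $d(f(g),f(h))\le 2R+1$ implies $\ell(g^{-1}h)\le K$, and put $S=\{\ell\le K\}$. Following a geodesic in steps of length at most $1$ shows that $S$ generates and that $|g^{-1}h|_S\le d(f(g),f(h))+1$. Conversely, $f$ sends adjacent vertices of the Cayley graph a uniformly bounded distance apart. So $|g^{-1}h|_S\asymp d(f(g),f(h))$. ∎

**Lemma 2.**

1. *If $\phi\colon H\to\mathbb R^m$ is a quasimorphism, then $\|\phi\|$ is a sum of $m$ lengths* (cf. [ABO, Lemma 4.15]).
2. *Let $\pi\colon H\to\bar H$ be an epimorphism with kernel $A$. Up to $\asymp$, the lengths on $H$ that are bounded on $A$ are exactly the functions $\bar\ell\circ\pi$, where $\bar\ell$ is a length on $\bar H$.*

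*Proof.* (1) We may assume that $m=1$ and that $\phi$ is homogeneous. Apply Lemma 1 to $f=\phi$, whose image is either a point or coarsely dense in $\mathbb R$.

(2) Lemma 1 with $f=\pi$ shows that $\bar\ell\circ\pi$ is a length. Conversely, if $|\cdot|_S\le C$ on $A$, then lifting words gives
$$|\pi h|_{\pi S}\le |h|_S\le |\pi h|_{\pi S}+C.$$
So $\pi$ is a quasi-isometry of Cayley graphs, and we take $\bar\ell=|\cdot|_{\pi S}$. ∎

A **witness** for a group $\Gamma$ is a finite sum $L=\ell_1+\dots+\ell_n$ of lengths on a finite-index subgroup $H\le\Gamma$ such that:

* in case PH, $L$ is proper;
* in case QT, $\Gamma$ is finitely generated and $|h|_\Gamma\preceq L(h)$ on $H$.

In both cases $L$ is proper, so $H$ is countable.

**Proposition 3.** *A group has P if and only if it has a witness.*

This translation has nothing to do with central extensions, and we prove it in Section 5.

## 3. Lengths that are unbounded on the centre

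**Lemma 4.** *Let $|\cdot|$ be a word length on a countable group $H$ with hyperbolic Cayley graph. If $|\cdot|$ is unbounded on the centre of $H$, then there is a homogeneous quasimorphism $\phi\colon H\to\mathbb R$ with $|\phi(g)|=|g|+O(1)$.*

*Proof.* Choose central elements $z_n$ with $|z_n|\to\infty$. The numbers $|gz_n|-|z_n|$ lie in $[-|g|,|g|]$. After passing to a diagonal subsequence,
$$b(g)=\lim_n\big(|gz_n|-|z_n|\big)$$
therefore exists for every $g$, and $|b(g)|\le|g|$.

As $z_n$ is central, the three sums in (F1) for the points $g^{-1},1,z_n,hz_n$ are
$$|ghz_n|+|z_n|,\qquad |gz_n|+|hz_n|,\qquad |g|+|h|.$$
For large $n$ the last is the smallest, so $|b(gh)-b(g)-b(h)|\le\delta$. Let $\phi=b+O(1)$ be a homogeneous quasimorphism. Then $|\phi(g)|\le|g|+O(1)$.

For the reverse inequality, write $g=uv$ with $|u|,|v|\le(|g|+1)/2$. For any $z\in H$, (F1) applied to $u^{-1},v,1,z$ gives
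$$|g|+|z|\le\max\{|uz|+|v|,\ |v^{-1}z|+|u|\}+\delta,$$
and hence
$$\max\{|uz|,|v^{-1}z|\}-|z|\ \ge\ \tfrac12(|g|-1)-\delta.$$
Take first $z=z_n$ and then $z=z_n^{-1}$, noting that $|wz_n^{-1}|=|w^{-1}z_n|$ for all $w$. In the limit we get
$$\max\{\phi(u),-\phi(v)\}\ge\tfrac12|g|-O(1),\qquad \max\{-\phi(u),\phi(v)\}\ge\tfrac12|g|-O(1).$$
The two left sides add up to $|\phi(u)+\phi(v)|=|\phi(g)|+O(1)$. ∎

## 4. Proof of the theorem

### The forward implication

Let $L=\ell_1+\dots+\ell_n$ be a witness for $E$, defined on $H\le E$. Put $A=Z\cap H$ and $\bar H=\pi(H)$. These have finite index in $Z$ and $G$ respectively.

Suppose that exactly $m$ of the $\ell_i$ are unbounded on $A$. Apply Lemma 4 to these and Lemma 2(2) to the others. This gives
$$L\asymp L_0\circ\pi+\|\Phi\|,\tag{1}$$
where $L_0$ is a sum of $n-m$ lengths on $\bar H$ and $\Phi\colon H\to\mathbb R^m$ is a homogeneous quasimorphism. By (F2),
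$$\Phi(ha)=\Phi(h)+\Phi(a)\qquad(h\in H,\ a\in A).\tag{2}$$

**$Z$ is finitely generated.** By (1), $\|\Phi\|$ is proper on $A$. So the homomorphism $\Phi|_A$ has finite kernel and discrete image. By (F3), $A$ is finitely generated, and hence so is $Z$. Moreover, $\Phi(A)$ is coarsely dense in its span $V$, which has dimension $r=\operatorname{rank}Z$.

**$G$ has P.** Choose a linear splitting $\mathbb R^m\cong V\oplus\mathbb R^{m-r}$ and write $\Phi=(p,q)$. By (2), $q$ is constant on cosets of $A$, so it descends to a quasimorphism $\bar q$ on $\bar H$. By Lemma 2(1),
$$\bar L=L_0+\|\bar q\|$$
is a sum of $n-r$ lengths on $\bar H$. Now (1) reads
$$L\asymp\bar L\circ\pi+\|p\|.$$

Since $p(A)$ is coarsely dense in $V$, equation (2) lets us choose a lift $\tilde x\in H$ of each $x\in\bar H$ with $p(\tilde x)$ uniformly bounded. Then $\bar L(x)\asymp L(\tilde x)$. As $x\mapsto\tilde x$ is injective, $\bar L$ is proper. In case QT, $G$ is finitely generated and $|x|_G\preceq|\tilde x|_E\preceq\bar L(x)$. So $\bar L$ is a witness for $G$.

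**The Euler class is bounded.** Let $T\ni1$ be a set of representatives of the right cosets of $H$ in $E$. For $t\in T$ and $g\in E$, write $tg=c(t,g)\,t_g$ with $c(t,g)\in H$ and $t_g\in T$. The permutations $t\mapsto t_g$ form a right action, and
$$c(t,gg')=c(t,g)\,c(t_g,g').\tag{3}$$
Hence
$$\psi(g)=\frac1{\#T}\sum_{t\in T}p(c(t,g))$$
is a quasimorphism $E\to V$. For $a\in A$, centrality gives $c(t,ga)=c(t,g)a$, so
$$\psi(ga)=\psi(g)+p(a).\tag{4}$$

As before, (4) lets us choose a section $s\colon G\to E$ with $\psi\circ s$ bounded. Applying $\psi$ to $\omega_s(x,y)s(xy)=s(x)s(y)$ shows that $\psi\circ\omega_s$ is bounded. By (4) again, $\|\psi\|$ is proper on each of the finitely many cosets of $A$ in $Z$. So $\omega_s$ takes finitely many values.

### The converse

Let $\bar L$ be a witness for $G$, defined on $\bar H\le G$. Let $s$ be a section for which $\omega_s$ takes finitely many values, and let $\theta\colon Z\to\mathbb Z^r$ be an epimorphism with finite kernel. Define $p\colon E\to\mathbb Z^r$ by $p(zs(x))=\theta(z)$. Then
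$$p(gh)-p(g)-p(h)=\theta(\omega_s(\pi g,\pi h)),$$
so $p$ is a quasimorphism. By Lemma 2,
$$L=\bar L\circ\pi+\|p\|$$
is a sum of lengths on $\pi^{-1}(\bar H)$, with $r$ more summands than $\bar L$. It is proper because $(\pi,p)\colon E\to G\times\mathbb Z^r$ is finite-to-one. This settles case PH.

In case QT, $E$ is finitely generated because $Z$ and $G$ are. Given $g\in E$, lift a shortest word for $\pi g$ to write $g=zw$ with $z\in Z$ and $|w|_E\preceq|\pi g|_G$. A quasimorphism grows at most linearly in word length, so
$$|z|_E\preceq\|\theta(z)\|=\|p(g)-p(w)\|\preceq\|p(g)\|+|\pi g|_G.$$
Thus $|g|_E\preceq|\pi g|_G+\|p(g)\|\preceq L(g)$ on $\pi^{-1}(\bar H)$, and $L$ is a witness for $E$. ∎

## 5. Actions and witnesses

It remains to prove Proposition 3. The next lemma is needed only because an isometry of a product need not permute the given factors. It takes the place of Button's theorem on products of graphs [B, Theorem 6.1], which is quoted in [TW].

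**Lemma 5.** *Let $\Gamma$ act on a product $X=X_1\times\dots\times X_n$ of hyperbolic spaces, and put $d_i(x,y)=d(x_i,y_i)$. There are a finite-index subgroup $H\le\Gamma$ and a constant $C$ such that $|d_i(hx,hy)-d_i(x,y)|\le C$ for all $h\in H$, all $x,y\in X$ and all $i$.*

*Proof.* Choose $\delta$ that satisfies (F1) for every factor and exceeds the diameter of every bounded factor. An *$i$-fibre* is a copy of $X_i$ obtained by fixing the other coordinates. Say that an unbounded set has *direction $i$* if it lies in a bounded neighbourhood of one, equivalently any, $i$-fibre. A set has at most one direction.

Let $F$ be an unbounded $i$-fibre and let $g\in\Gamma$. If $x,y\in F$ and $d(x,w)+d(w,y)=d(x,y)$, then $w\in F$. The same therefore holds for $gF$. Replacing one coordinate of $x$ by that of $y$ produces such a point $w$, so $gF$ is the product of its projections.

Write $gF=Y_j\times Y'$, where $Y_j\subseteq X_j$ is an unbounded projection and $Y'$ is the product of the others. Given two points of $Y'$ at distance $b$, choose two points of $Y_j$ at distance $a\ge b$. The resulting rectangle has four-point sums $2a+2b$, $2a$ and $2b$. As $gF$ is isometric to $X_i$, we get $2b\le\delta$. So $\operatorname{diam}Y'\le\delta$, and $g$ sends every set of direction $i$ to a set of direction $j$.

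This defines an action of $\Gamma$ on the indices of the unbounded factors. Let $H$ be its kernel and let $h\in H$. Pass from $x$ to $y$ by changing one coordinate at a time. Changing coordinate $k\ne i$ moves the $i$-th coordinate of the $h$-image by at most $\delta$. Changing coordinate $i$ moves it by at most $d_i(x,y)$. So $d_i(hx,hy)\le d_i(x,y)+n\delta$. The same bound for $h^{-1}$ finishes the proof. ∎

*Proof of Proposition 3.* Suppose that an action of $\Gamma$ on $X=\prod_{i=1}^nX_i$ exhibits P. Fix $o\in X$ and take $H$ from Lemma 5. Put $f_i(g)=(go)_i$ for $g\in\Gamma$, and $\ell_i(h)=d_i(o,ho)$ for $h\in H$. Then
$$\ell_i(g^{-1}h)=d(f_i(g),f_i(h))+O(1)\qquad(g,h\in H).$$
Also, $f_i(H)$ is coarsely dense in $f_i(\Gamma)$, because $H$ has finite index.

In case PH, $f_i(\Gamma)$ is coarsely dense in $X_i$, so $\ell_i$ is a length by Lemma 1.

In case QT, compose $f_i$ with a quasi-isometry to a tree (cf. [M1, Remark 3.2]). For each edge of a locally finite Cayley graph of $\Gamma$, join the images of its ends by a segment. These segments have uniformly bounded length and their union is connected. The union is therefore a subtree in which the image of $H$ is coarsely dense, and again $\ell_i$ is a length by Lemma 1.

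In both cases $\sum_i\ell_i(h)=d(o,ho)$ is a witness.

Conversely, let $L=\sum_i\ell_i$ be a witness on $H\le\Gamma$. Then $H$ acts diagonally on the product $Y$ of the corresponding Cayley graphs, and $d(y,hy)\asymp L(h)$ for $y=(1,\dots,1)$. We induce this action to $\Gamma$, as in [BBF]. Define $T$ and $c$ for $H\le\Gamma$ as in (3), and let $\Gamma$ act on $Y^T$ by
$$(g\xi)(t)=c(t,g)\,\xi(t_g).$$
This action is isometric and permutes the factors. For $h\in H$, the element $t^{-1}ht$ acts on the $t$-th copy of $Y$ as $h$ does. So each factor stabilizer is cobounded on its factor.

Let $D(g)$ be the distance by which $g$ moves $(y,\dots,y)$. Looking at the coordinate $1\in T$ gives
$$L(h)\preceq D(h)\le D(ht)+D(t)\qquad(h\in H,\ t\in T).$$
Since $T$ is finite, $D$ is proper. In case QT we also get $|g|_\Gamma\preceq D(g)$, and the opposite bound follows from the triangle inequality. So $\Gamma$ has P. ∎

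*Proof of the Addendum.* The preceding proof turns an action on $n$ factors into a witness with $n$ summands. It also turns such a witness into an action of a finite-index subgroup on the $n$-factor product $Y$. Finite-index subgroups of finitely generated groups are finitely generated and undistorted, so in both cases $\nu(\Gamma)$ is the least number of summands in a witness for $\Gamma$. The forward implication in Section 4 removes $r=\operatorname{rank}Z$ summands, and the converse adds $r$. ∎

**Remark.** Diagonal actions correspond to witnesses with $H=\Gamma$, and both constructions in Section 4 preserve this condition. The same proof therefore covers the diagonal properties $\mathrm{PH}_0$ and $\mathrm{QT}_0$ of [TW]. For these, Lemma 5, the induced action and the average are all unnecessary.
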